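# The Faltings height inequality via projections from small points

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Consider a stable curve $X$ of genus $g\ge 2$, with smooth generic fiber, over the ring of integers $O_K$ of a number field $K$. Put $S=\operatorname{Spec}(O_K)$. The main theorem of Moriwaki's paper [Mo1] is the strict inequality

$$
\frac{\widehat c_1(\omega_{X/S},\Phi_{can})^2}{[K:\mathbb Q]}>\frac{4(g-1)}{g}\operatorname{Height}_{Fal}(J(X_K)).
$$

Here $\Phi_{can}$ is the quotient of the $L^2$-metric on holomorphic $1$-forms, and $J(X_K)$ is the Jacobian. We give a short proof of this inequality (cf. Corollary 2.5) and of the more general ones in [Mo1, §2] (cf. Theorem 2.1).

We project the canonical curve from a point of nearly minimal height, and repeat until no sections are left. The Faltings height is exactly the sum of the heights of the $g$ centers. Each projection subtracts an effective arithmetic divisor, so the successive self-intersections can be compared. Beyond the basic formalism of heights, the proof uses two facts: Clifford's theorem, and S. Zhang's theorem that a nef Hermitian line bundle has non-negative self-intersection.

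The proof in [Mo1] establishes the semistability of a kernel bundle and determines the sign of a Bott–Chern class. It then applies the arithmetic Bogomolov–Gieseker inequality [Mo2], which rests on Einstein–Hermitian metrics and arithmetic Riemann–Roch. A second route goes through Chow semistability [Bo], [So], [Zh2] and produces additive error terms. Ferretti's preprint [Fe] states a non-strict version without error term, using Chow weights and small points of the variety. Chen and Yuan [CY] have recently removed the error from the invariant-theoretic estimate for semistable tensors, by an asymptotic study of Specht lattices. The proof below needs no invariant theory and no bundle of higher rank on $X$.

The closest arguments are those of Xiao [Xi] and of Yuan and T. Zhang [YZ]. The telescoping of nef classes and the final combination of two estimates are taken from Xiao's proof of the geometric slope inequality; see also [BS]. Normalizing a Hermitian line bundle by its least height before removing a base locus is the device of [YZ], where small sections are counted and error terms appear. What we add is the flag obtained by projecting from points. It replaces the Harder–Narasimhan filtration and the count of sections, and it computes the arithmetic degree exactly. Its minimal heights need not be monotone, and Lemma 2.4 deals with this.

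§1 contains the degree bound for linear subsystems, and §2 proves the inequality. §3, which is not needed for that proof, shows that $\operatorname{Height}_{Fal}$ may be increased by $1/2$ if equality is allowed.

## 1. Linear semistability of a linear system

Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field. Let $L$ be a line bundle of degree $d>0$, generated by a subspace $V\subseteq H^0(C,L)$ of dimension $r$. Then $r\ge2$. A non-zero subspace $W\subseteq V$ generates a line bundle $L_W\subseteq L$, whose degree we call $d_W$. Following Mumford [Mu], we call $(L,V)$ *linearly semistable* if

$$
d_W\ge \frac{d}{r-1}(\dim W-1)\qquad\text{for all } 0\ne W\subseteq V .
$$

The following facts are well known. The main theorem uses only (1).

**Proposition 1.1.** *The pair $(L,V)$ is linearly semistable in each of the following cases.*

1. *$g\ge 2$, $L=\omega_C$ and $V=H^0(C,\omega_C)$.*
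2. *$V=H^0(C,L)$ and $r\ge d/2+1$.*
3. *The kernel of $V\otimes\mathcal O_C\to L$ is semistable.*

*Proof.* Put $w=\dim W$. Clifford's theorem [Ha, IV.5.4] says that $\deg M\ge 2(h^0(M)-1)$ for a line bundle $M$ with $h^0(M)>0$ and $h^1(M)>0$.

(1) The inclusion $L_W\subseteq\omega_C$ shows that $h^1(L_W)>0$. Hence $d_W\ge2(w-1)$, and $d/(r-1)=2$.

(2) Here $d/(r-1)\le2$, so Clifford's theorem suffices if $h^1(L_W)>0$. If $h^1(L_W)=0$, then also $h^1(L)=0$. Riemann–Roch gives $d=r-1+g$ and

$$
d_W\ge w-1+g\ge (w-1)\Bigl(1+\frac g{r-1}\Bigr)=\frac d{r-1}(w-1).
$$

(3) We may assume $w\ge2$. The kernel of $W\otimes\mathcal O_C\to L_W$ has slope $-d_W/(w-1)$, and it is a subsheaf of a semistable bundle of slope $-d/(r-1)$. ∎

## 2. Projections from small points and the height inequality

An *arithmetic surface* over a number field $F$ will mean an integral scheme $Y$, projective and flat over $O_F$, whose generic fiber is a smooth geometrically connected curve. Hermitian metrics are smooth and invariant under complex conjugation. Tensor products of line bundles are written additively.

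All arithmetic degrees, heights and intersection numbers computed over $F$ are divided by $[F:\mathbb Q]$. Thus $M^2=\widehat c_1(M)^2/[F:\mathbb Q]$, and $\widehat{\deg}$ is the $\deg_{L^2}$ of [Mo1] divided by $[F:\mathbb Q]$. These numbers do not change when we enlarge $F$ or pull back to a dominating model. For Hermitian line bundles $M,N$ and a non-zero section $t$ of $M$, we have the usual formula (cf. [BGS])

$$
N\cdot M=(N\cdot\operatorname{div}t)+\frac1{[F:\mathbb Q]}\sum_{\sigma:F\to\mathbb C}\int_{Y_\sigma}(-\log|t|)\,c_1(N).\tag{2.0.1}
$$

Here $(N\cdot\operatorname{div}t)$ is the arithmetic degree of $N$ on the cycle $\operatorname{div}t$.

**Theorem 2.1.** *Let $X$ be an arithmetic surface over $K$. Let $L$ be a line bundle on $X$ with $d=\deg L_K>0$ and with non-negative degree on every vertical curve. Let $V\subseteq H^0(X,L)$ be an $O_K$-submodule of rank $r$ that generates $L_K$. Give $V$ a Hermitian metric, and let $\overline L$ be $L$ with the quotient metric. If $(L_{\overline K},V_{\overline K})$ is linearly semistable, then*

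$$
\frac{\overline L^2}{2d}>\frac{\widehat{\deg}\,V}{r}.
$$

By parts (3) and (2) of Proposition 1.1, this contains Theorem 2.1 and Corollary 2.2 of [Mo1].

A Hermitian line bundle is *nef* if its curvature form is semipositive and its arithmetic degree on every integral curve, vertical or horizontal, is non-negative. We quote the arithmetic analogue of Kleiman's theorem.

**Theorem 2.2** (S. Zhang [Zh1, Theorem 6.3]; see also [Mo3, Proposition 2.3]). *A nef Hermitian line bundle $N$ on an arithmetic surface satisfies $N^2\ge0$.*

This theorem comes from the arithmetic Hilbert–Samuel formula for a single line bundle. It involves neither $\widehat{\deg}\,V$ nor any stability condition.

We now attach a nef bundle to each non-zero subspace $W\subseteq V_{\overline K}$. Choose a finite extension $F\subset\overline K$ of $K$ over which $W$ is defined. Give the lattice $\mathcal W=W\cap(V\otimes O_F)$ the restricted metrics, and put $\widehat{\deg}\,W=\widehat{\deg}\,\mathcal W$.

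Blow up the base ideal of $\mathcal W$ on $X\otimes O_F$ and normalize. This gives a model $Y$ of $X_F$ on which the image $L_W$ of $\mathcal W\otimes\mathcal O_Y\to L$ is invertible. Let $\overline L_W$ be $L_W$ with the quotient metric from $\mathcal W$, and let $d_W$ be its degree on the generic fiber. When finitely many subspaces and points occur together, we use a common $F$ and a common $Y$.

The bundle $\overline L_W$ is the pull-back of the Fubini–Study bundle $\mathcal O(1)$ under $Y\to\mathbb P(\mathcal W)$. Hence its curvature and its vertical degrees are non-negative, and its height function $h_W:X(\overline K)\to\mathbb R$ is bounded below. Put

$$
e_W=\inf_{x\in X(\overline K)}h_W(x),\qquad N_W=\overline L_W-\overline{\mathcal O}(e_W),
$$

where $\overline{\mathcal O}(c)$ is the trivial bundle with $|1|=\exp(-c)$. The height function of $N_W$ is $h_W-e_W\ge0$, so $N_W$ is nef. By (2.0.1), $M\cdot\overline{\mathcal O}(c)=c\deg M_F$ for every $M$.

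For $0\ne U\subseteq W$, regard the inclusion $L_U\subseteq L_W$ as a section $\iota$ of $\overline L_W-\overline L_U$. If an orthonormal basis $s_1,\dots,s_u$ of $U_\sigma$ is extended to an orthonormal basis $s_1,\dots,s_w$ of $W_\sigma$, then

$$
|\iota|^2=\frac{|s_1|^2+\dots+|s_u|^2}{|s_1|^2+\dots+|s_w|^2}\le1 .
$$

Therefore

$$
I(U,W):=\frac1{[F:\mathbb Q]}\sum_\sigma\int_{Y_\sigma}(-\log|\iota|)\,c_1(\overline L_W)\ \ge\ 0 .
$$

If $U$ is a line, then $d_U=0$, and $|\iota|$ is the pointwise norm of the unit vector $s_1$ as a section of $\overline L_W$.

**Lemma 2.3.** *For $0\neq U\subseteq W$,*

$$
N_W^2\ge N_U^2+(d_W+d_U)(e_U-e_W)+I(U,W).
$$

*Proof.* Put $N=N_W+N_U$. Then

$$
N_W^2-N_U^2=N\cdot(N_W-N_U)=N\cdot(\overline L_W-\overline L_U)+(d_W+d_U)(e_U-e_W).
$$

Apply (2.0.1) with $t=\iota$. The first term is non-negative, because $N$ is nef and $\operatorname{div}\iota$ is effective. The second is at least $I(U,W)$, because $c_1(N)\ge c_1(\overline L_W)$ and $|\iota|\le1$. ∎

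**Lemma 2.4.** *Let $\delta>0$. Let $a_i,d_i,e_i$ $(1\le i\le r)$ be real numbers such that $a_i\ge0$, $d_i\ge\delta(i-1)$ and*

$$
a_i\ge a_j+(d_i+d_j)(e_j-e_i)\qquad\text{for } j<i .
$$

*Then $a_i\ge\delta T_i$ for all $i$, where $T_i=(e_1-e_i)+2\sum_{k=2}^i(e_k-e_i)$.*

*Proof.* We use induction on $i$. If $e_k<e_i$ for all $k<i$, which includes the case $i=1$, then $T_i\le0\le a_i$.

Otherwise let $j<i$ be the largest index with $e_j\ge e_i$. Since $d_i+d_j\ge\delta(2j-1)$,

$$
\frac{a_i}{\delta}\ge T_j+(2j-1)(e_j-e_i)=(e_1-e_i)+2\sum_{k=2}^j(e_k-e_i)\ge T_i .
$$

The last step holds because $e_k\le e_i$ for $j<k\le i$. ∎

*Proof of Theorem 2.1.* Strictness will come from the constant

$$
\gamma=\min_{\sigma,s}\int_{X_\sigma}(1-|s|)\,c_1(\overline L),
$$

where $\sigma$ runs over the embeddings of $K$ and $s$ over the unit sphere of $V_\sigma$. As $r\ge2$, there is a non-zero section orthogonal to $s$, and $|s|<1$ away from its zeros. The smooth form $c_1(\overline L)$ is semipositive of mass $d>0$. So each integral is positive, and $\gamma>0$ by compactness. Since $-\log|s|\ge1-|s|$, we get

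$$
I(U,V_{\overline K})\ge\gamma\qquad\text{for every line } U\subset V_{\overline K}.\tag{2.1.1}
$$

Fix $\varepsilon>0$. We construct a flag $V_{\overline K}=V_r\supset\dots\supset V_1\supset V_0=0$ with $\dim V_i=i$. Given $V_i$ with $i\ge1$, write $\mathcal V_i,\overline L_i,d_i,h_i,e_i,N_i$ for the objects attached to it. Choose $x_i\in X(\overline K)$ with $h_i(x_i)\le e_i+\varepsilon$, and put

$$
V_{i-1}=\ker\bigl(V_i\to L_i|_{x_i}\bigr).
$$

For $F$ large enough, $x_i$ extends to a section $\tilde x_i:\operatorname{Spec}(O_F)\to Y$. The sequence

$$
0\to\mathcal V_{i-1}\to\mathcal V_i\to\tilde x_i^{*}L_i\to0
$$

is exact, and its outer terms carry the restricted and the quotient metrics. Hence $\widehat{\deg}\,V_i=\widehat{\deg}\,V_{i-1}+h_i(x_i)$, and

$$
\widehat{\deg}\,V=\sum_{i=1}^r h_i(x_i)\le\sum_{i=1}^r e_i+r\varepsilon.\tag{2.1.2}
$$

Put $a_i=N_i^2$ and $\delta=d/(r-1)$. The three hypotheses of Lemma 2.4 hold by Theorem 2.2, linear semistability and Lemma 2.3, respectively. Its conclusion for $i=r$ reads

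$$
(r-1)a_r\ge 2d\sum_{i=1}^r(e_i-e_r)-d(e_1-e_r).\tag{2.1.3}
$$

Next apply Lemma 2.3 to $V_1\subset V_r$. Using $a_1\ge0$, $d_1=0$ and (2.1.1), we obtain

$$
a_r\ge d(e_1-e_r)+\gamma.\tag{2.1.4}
$$

Add (2.1.3) and (2.1.4), and substitute $a_r=\overline L_r^2-2de_r$. With (2.1.2), this gives

$$
r\,\overline L_r^2\ge2d\sum_{i=1}^r e_i+\gamma\ge2d\bigl(\widehat{\deg}\,V-r\varepsilon\bigr)+\gamma.
$$

Finally, the inclusion $L_r\subseteq L$ on $Y$ is a section of $\overline L-\overline L_r$ of norm $1$. Its divisor $Z$ is effective and vertical. Both bundles have non-negative vertical degrees, so

$$
\overline L^2-\overline L_r^2=\bigl((\overline L+\overline L_r)\cdot Z\bigr)\ge0.\tag{2.1.5}
$$

The constant $\gamma$ does not depend on $\varepsilon$. Letting $\varepsilon\to0$, we conclude that

$$
r\,\overline L^2\ge2d\,\widehat{\deg}\,V+\gamma>2d\,\widehat{\deg}\,V .\qquad∎
$$

Now let $X\to S$ be a stable curve with smooth generic fiber. Give $H^0(X,\omega_{X/S})$ the metrics $\frac{\sqrt{-1}}2\int_{X_\sigma}\alpha\wedge\bar\beta$. By definition, $\Phi_{can}$ is the resulting quotient metric on $\omega_{X/S}$. As in [Mo1], the Faltings height is normalized by $\|\alpha\|^2=2^{-g}\left|\int\alpha\wedge\bar\alpha\right|$ for holomorphic $g$-forms on the Jacobian. Its standard expression in terms of the curve is then (cf. [Sz])

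$$
\operatorname{Height}_{Fal}(J(X_K))=\widehat{\deg}\,H^0(X,\omega_{X/S}).
$$

**Corollary 2.5** ([Mo1, Corollary 2.3]). *If $X\to S$ is a stable curve of genus $g\ge2$ with smooth generic fiber, then*

$$
\frac{\widehat c_1(\omega_{X/S},\Phi_{can})^2}{[K:\mathbb Q]}>\frac{4(g-1)}{g}\operatorname{Height}_{Fal}(J(X_K)).
$$

*Proof.* The line bundle $\omega_{X/S}$ is relatively ample, and its global sections generate it on $X_K$. By Proposition 1.1(1), Theorem 2.1 applies to $V=H^0(X,\omega_{X/S})$, with $d=2g-2$ and $r=g$. ∎

## 3. An explicit gap in the inequality

A direct estimate of the integral can replace the compactness argument for $\gamma$.

**Theorem 3.1.** *Under the hypotheses of Theorem 2.1, we have $r\,\overline L^2\ge2d\,(\widehat{\deg}\,V+\frac12)$. In particular, in Corollary 2.5,*

$$
\frac{\widehat c_1(\omega_{X/S},\Phi_{can})^2}{[K:\mathbb Q]}\ge\frac{4(g-1)}{g}\Bigl(\operatorname{Height}_{Fal}(J(X_K))+\frac12\Bigr).
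$$

The estimate we need is a form of Lelong's classical monotonicity formula.

**Lemma 3.2.** *Let $M$ be a line bundle of degree $m>0$ on a compact Riemann surface, generated by a Hermitian space $W$ of sections. Give $M$ the quotient metric, and put $\eta=c_1(M)$. Then $\int(-\log|s|)\,\eta\ge m/2$ for every unit vector $s\in W$.*

*Proof.* Normalize $dd^c$ so that $dd^c\log|z|^2=\delta_0$. Extend $s$ to an orthonormal basis $s,s_2,\dots,s_w$, and put $\rho=\sum_{k\ge2}|s_k/s|^2$. Then $|s|^{-2}=1+\rho$, and $\eta=dd^c\log(1+\rho)$ where $\rho<\infty$. As currents,

$$
dd^c\log\rho=\tau-\delta_{\operatorname{div}s},
$$

where $\tau$ is a positive measure, locally equal to $dd^c\log\sum_{k\ge2}|s_k|^2$. Its total mass is therefore $m$.

Let $R>0$ be a regular value of $\rho$, and put $D=\{\rho<R\}$. Two applications of Stokes' theorem give

$$
\int_D\eta=\int_{\partial D}d^c\log(1+\rho)=\frac R{1+R}\int_{\partial D}d^c\log\rho=\frac{R}{1+R}\,\tau(D)\le\frac{mR}{1+R}.
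$$

Thus $\int_{\rho\ge R}\eta\ge m/(1+R)$ for almost all $R$, and

$$
\int\log(1+\rho)\,\eta=\int_0^\infty\Bigl(\int_{\rho\ge R}\eta\Bigr)\frac{dR}{1+R}\ge m\int_0^\infty\frac{dR}{(1+R)^2}=m.\qquad∎
$$

*Proof of Theorem 3.1.* Use the flag of §2. For $i\ge2$, Lemma 3.2 gives $I(V_1,V_i)\ge d_i/2$. By Lemma 2.3,

$$
a_i\ge a_1+d_i\bigl(e_1+\tfrac12-e_i\bigr).
$$

So the hypotheses of Lemma 2.4 remain true when $e_1$ is replaced by $e_1+\frac12$ and all the other numbers are kept. After this replacement (2.1.3) still holds, and (2.1.4) holds without $\gamma$. Their sum is

$$
r\,\overline L_r^2\ge2d\Bigl(\sum_{i=1}^r e_i+\frac12\Bigr).
$$

Now apply (2.1.2) and (2.1.5), and let $\varepsilon\to0$. ∎

**Remark 3.3.** Equality holds when $g=2$ and $\omega_{X/S}$ is generated by $V=H^0(X,\omega_{X/S})$, for instance when $X$ is smooth over $S$. In that case $(\omega_{X/S},\Phi_{can})$ is the pull-back of $\overline{\mathcal O(1)}$ under a morphism $X\to\mathbb P(V)$ of degree $2$, and $\overline{\mathcal O(1)}^2=\widehat{\deg}\,V+\frac12$.
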